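\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sK}{\mathsf K}
\newcommand{\sX}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{A Tridiagonal Matrix Solution of Arbitrary Order for the
Time-Dependent Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Crank--Nicolson scheme for the Schr\"odinger equation is usually made more
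accurate by widening its stencil or by adding implicit stages, so the cost of a
step rises with the order. We show that in one dimension neither is necessary.
For every $q$, the ordinary three-point scheme has an error
$O(\Delta x^{2q}+\Delta t^{2q})$ if it is run with a suitably modified potential
and the wave function is transformed at input and output by the Cayley form of a
banded matrix. Each step is a single tridiagonal solve. The method is exactly
unitary, needs no relation between $\Delta x$ and $\Delta t$, and applies to
smooth potentials with or without time dependence. Inside a static trap the
error grows at most linearly for all times. We give the fourth-order formulas
for static potentials in closed form, and extend the error bound to bipartite
wave packets that need not be product states.
\end{abstract}

\tableofcontents

\section{Time evolution on a grid}

With $\hbar$ and the mass set to one, a particle on a line obeys the
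time-dependent Schr\"odinger equation (TDSE)
\begin{equation}\label{eq:tdse}
i\partial_t\psi=H\psi,\qquad H=\tfrac12p^2+V(x,t),\qquad p=-i\partial_x .
\end{equation}
Its solutions conserve probability. A numerical method inherits this property if
it is built from Cayley's form
\begin{equation}
\Cay(A)=\Big(1+\tfrac i2A\Big)^{-1}\Big(1-\tfrac i2A\Big),
\end{equation}
which is unitary for a Hermitian matrix $A$ and has the inverse $\Cay(-A)$.
Write $h=\Delta x$ for the grid size and $\tau=\Delta t$ for the time step. The
Crank--Nicolson (CN) step is $\Cay(\tau H)$, with the second derivative replaced
by a finite difference. The three-point formula leads to a tridiagonal system
and an error $O(h^2+\tau^2)$~\cite{Goldberg}. Kumar~\cite{Kumar} used the
five-point formula, which leads to a pentadiagonal system and an error
$O(h^4+\tau^2)$.

Several other refinements are known. Numerov's formula gives $O(h^4+\tau^2)$
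with tridiagonal matrices~\cite{Muller,Moyer}. Van Dijk and
Toyama~\cite{vDT} reach any order in both variables by combining wide stencils
with factorised Pad\'e approximants. Most recently, Freschi et
al.~\cite{Freschi} obtain order $2q$ in time from $q$ tridiagonal solves per
step, and treat wider stencils by splitting them into further tridiagonal
pieces. Time-dependent potentials need additional devices, such as
Euler--Maclaurin or Magnus-type expansions~\cite{vDT14,BCI}. In all of the
arbitrary-order methods just mentioned, the linear algebra in one step grows
with the order (Table~\ref{tab}). Richardson extrapolation keeps the step
simple, but it needs several runs and is not unitary.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Scheme & Error & Linear systems per step\\
\hline
Standard CN~\cite{Goldberg} & $h^2+\tau^2$ & one, tridiagonal\\
Five-point CN~\cite{Kumar} & $h^4+\tau^2$ & one, pentadiagonal\\
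Numerov CN~\cite{Muller,Moyer} & $h^4+\tau^2$ & one, tridiagonal\\
Three-point Pad\'e~\cite{Freschi} & $h^2+\tau^{2q}$ & $q$, tridiagonal\\
Generalised CN~\cite{vDT} & $h^{2q}+\tau^{2q}$ & $q$, each with $2q+1$ diagonals\\
This work & $h^{2q}+\tau^{2q}$ & one, tridiagonal\\
\hline
\end{tabular}
\caption{Orders of Cayley-type schemes. Our method also uses one banded solve at
the start and one for each requested output.}
\label{tab}
\end{table}

In this work we obtain every order, in space and in time, from one tridiagonal
solve per step. The reason is special to one dimension: up to a unitary change
of the wave function, each term in the error of the CN scheme is just a change
of the potential. We cancel that change in advance, and apply the unitary
transformation only at input and output.

Transforming the input and output is known as processing, and goes back to
Butcher's notion of effective order~\cite{Butcher}. The closest precedent for
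our construction is the Takahashi--Imada method, in which a modified potential
and a processor raise the leapfrog scheme from order two to order four in
time~\cite{TI,HMS}. Time dispersion transforms remove the time-stepping error by
processing whole time records, and leave the spatial error
untouched~\cite{Wittsten}. Bernier, H\"aberli and Vilmart~\cite{BHV} use
correctors and a modified potential, no longer a multiplication operator, to
restore the nominal order of splitting methods in a box. Our use of
antiderivatives is in the spirit of Kodama's normal form for dispersive
waves~\cite{Kodama}. What is new here, to our knowledge, is that the unchanged
three-point step has unlimited effective order in both $h$ and $\tau$.

Section~\ref{sec:main} describes the scheme, proves the error bound, and works
out the cases of free space and of a trap. Section~\ref{sec:two} treats two
particles. All results are analytical and refer to exact arithmetic.

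\section{Cayley's form with a modified potential}\label{sec:main}

We first fix the class of problems. Let $I$ be $[0,T]$ or $[0,\infty)$, and put
$\jx=(1+x^2)^{1/2}$. Let $\cC$ consist of the smooth functions on
$\mathbb R\times I$ all of whose derivatives, including the zeroth, grow at most
polynomially in $x$, uniformly in $t$. This class is closed under products,
differentiation and $f\mapsto\int_0^xf$. We assume that $V$ is real and belongs
to $\cC$.

Let $\cD$ be the algebra of differential operators $\sum_jf_jp^j$ with
$f_j\in\cC$. We call an operator symmetric if it equals its formal adjoint. Its
leading coefficient is then real. Subtracting leading terms one after another,
we can therefore write it as
\begin{equation}\label{eq:symform}
\sum_j\tfrac12\{F_j,p^j\},\qquad F_j\in\cC\ \text{real},
\end{equation}
where $\{A,B\}=AB+BA$.

Wave packets will belong to the Schwartz space $\cS$. We measure them by
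\begin{equation}
|f|_k=\max_{b\le k}\,\sup_x\jx^k|\partial_x^bf(x)|,\qquad
[\psi]_k=\max_{c\le k}\,\sup_{t\in I}|\partial_t^c\psi(t)|_k .
\end{equation}
A solution of Eq.~\eqref{eq:tdse} is \emph{regular} if it is smooth and all
$[\psi]_k$ are finite. We call $V$ \emph{admissible} on $I$ if every
$\psi(0)\in\cS$ generates a regular solution, with each $[\psi]_k$ bounded by a
constant times some $|\psi(0)|_{k'}$.

If $\partial_x^aV$ is bounded for every $a\ge2$, the propagator maps $\cS$
continuously into itself, uniformly on bounded time intervals~\cite{Fujiwara}.
Time derivatives are then controlled by the equation, so such a potential is
admissible on $[0,T]$. This covers free motion, smooth barriers, softened
Coulomb or gravitational forces, and driving by a uniform field.
Section~\ref{sec:trap} shows that static traps are admissible on $[0,\infty)$.

\subsection{The processed tridiagonal discretisation}\label{sec:scheme}

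Take the grid $x_j=jh$, $|j|\le J$, with half-length $L=Jh$, and the times
$t_n=n\tau$. Let $\Pi f$ be the vector of samples $f(x_j)$, and let
$\|v\|_h^2=h\sum_j|v_j|^2$. For $h\le1$ we have $\|\Pi f\|_h\le C|f|_1$.

Fix an integer $q\ge1$. Section~\ref{sec:construction} constructs, from $V$
alone, real functions $V_{ab}\in\cC$ and symmetric operators $X_{ab}\in\cD$ of
order at most $5(a+b)$. With these we form
\begin{equation}\label{eq:VX}
\widetilde V=V+\sum_{1\le a+b<q}h^{2a}\tau^{2b}V_{ab},\qquad
\widetilde X=\sum_{1\le a+b<q}h^{2a}\tau^{2b}X_{ab}.
\end{equation}
The scheme uses two Hermitian matrices. In both, values outside the grid are
taken to be zero. The first is the usual tridiagonal Hamiltonian with the
potential $\widetilde V$:
\begin{equation}
(\sK(t)v)_j=-\frac{v_{j+1}-2v_j+v_{j-1}}{2h^2}+\widetilde V(x_j,t)\,v_j .
\end{equation}
The second, $\sX(t)$, is obtained by writing $\widetilde X$ in the
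form~\eqref{eq:symform}. We replace each $F_j$ by the diagonal matrix of its
samples, and each $\partial_x^j$ by its central difference formula on $8q+1$
points. The weights of that formula have the parity of $j$, so the matrix
representing $p^j$ is Hermitian. Hence $\sX$ is Hermitian, with half-bandwidth
at most $4q$.

The method is
\begin{subequations}\label{eq:scheme}
\begin{align}
u^0&=\Cay\big(\sX(0)\big)\,\Pi\psi(0) &&\text{once, at the start},\\
u^{n+1}&=\Cay\big(\tau\sK(t_n+\tau/2)\big)\,u^n &&\text{at every step},
\label{eq:step}\\
\psi^n&=\Cay\big(-\sX(t_n)\big)\,u^n &&\text{only when output is wanted}.
\end{align}
\end{subequations}
Equation~\eqref{eq:step} is the standard CN step, and can be carried out with
the Thomas algorithm. For static $V$ the matrix $\sK$ is assembled once, and the
cost of a step does not depend on $q$ at all. Otherwise $\widetilde V$ must be
evaluated at each step.

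\begin{theorem}\label{thm}
For every integer $q\ge1$ and every $\kappa>0$ there are constants $C$ and $k$
with the following property. Let $\psi$ be a regular solution of
Eq.~\eqref{eq:tdse}, let $h,\tau\in(0,1]$ be arbitrary, and let
$L\ge h^{-\kappa}$. Then for all $t_n\in I$ the scheme~\eqref{eq:scheme}
satisfies $\|\psi^n\|_h=\|\Pi\psi(0)\|_h$ and
\begin{equation}\label{eq:bound}
\|\psi^n-\Pi\psi(t_n)\|_h\le C\,(1+t_n)\,(h^2+\tau^2)^q\,[\psi]_k .
\end{equation}
The constants depend on $I$ only through the bounds on $V$ and its derivatives.
\end{theorem}

The condition on $L$ keeps the numerical boundary away from the packet. The
choice $q=2$ already matches the spatial order of the pentadiagonal scheme and
doubles its temporal order. Every $q\ge3$ exceeds both. The next three
subsections prove the theorem.

\subsection{Trading derivatives for a potential}

Under an infinitesimal unitary transformation $1-iB$ of the wave function, the
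Hamiltonian changes by
\begin{equation}
\cL B=\partial_tB+i[H,B].
\end{equation}
The map $\cL$ sends symmetric operators to symmetric operators. Up to a
potential, it produces all of them.

\begin{lemma}\label{lem:trade}
Let $Y\in\cD$ be symmetric and of order at most $d$. There are a symmetric
$B\in\cD$ of order at most $d-1$ and a real $w\in\cC$ such that $\cL B=Y+w$.
\end{lemma}

\begin{proof}
If $d=0$, take $B=0$ and $w=-Y$. If $d\ge1$, let $f$ be the coefficient of $p^d$
in $Y$, which is real, and put
\begin{equation}
F=\int_0^xf(y,t)\,dy,\qquad B_1=\tfrac12\{F,p^{d-1}\}.
\end{equation}
Since $i[\frac12p^2,F]=\frac12\{f,p\}$, the operator $i[\frac12p^2,B_1]$ equals
$fp^d$ plus terms of lower order. Both $\partial_tB_1$ and $i[V,B_1]$ have order
less than $d$. Therefore $Y-\cL B_1$ is symmetric and of order at most $d-1$,
and the claim follows by induction on $d$.
\end{proof}

This is the step that relies on having only one space dimension.

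\subsection{The construction to all orders}\label{sec:construction}

In this subsection $h$ and $\tau$ are formal variables, and we work with power
series whose coefficients lie in $\cD$. No convergence is needed. We say that
$h^{2a}\tau^{2b}$ has \emph{degree} $a+b$. A series with constant term $1$ has a
two-sided inverse. Let
\begin{equation}
X=\sum_{a+b\ge1}h^{2a}\tau^{2b}X_{ab},\qquad W=\Cay(X)=1-iX+\dots,
\end{equation}
with symmetric coefficients $X_{ab}$ still to be chosen. Then $WW^\dagger=1$.
Define
\begin{equation}\label{eq:G}
G_0=W,\qquad (j+1)\,G_{j+1}=\partial_tG_j-iG_jH .
\end{equation}
For a solution of the TDSE this recursion gives
$\partial_t^j(W\psi)=j!\,G_j\psi$. The CN step involves the mean of two
successive values of $W\psi$ and $i$ times their difference quotient. Expanded
about the midpoint, these are $S\psi$ and $D\psi$, where
\begin{equation}\label{eq:SD}
S=\sum_{l\ge0}\Big(\frac\tau2\Big)^{2l}G_{2l},\qquad
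D=i\sum_{l\ge0}\Big(\frac\tau2\Big)^{2l}G_{2l+1}.
\end{equation}
Thus $W\psi$ formally obeys the CN scheme with the Hamiltonian
\begin{equation}
M=DS^{-1}=H+\sum_{a+b\ge1}h^{2a}\tau^{2b}M_{ab}.
\end{equation}
We want to choose $X$ so that $M$ is the three-point kinetic energy plus a
potential.

\begin{lemma}\label{lem:M}
\begin{enumerate}[label=(\roman*)]
\item All $M_{ab}$ are symmetric.
\item $M_{ab}=\cL X_{ab}+N_{ab}$, where $N_{ab}$ depends only on $V$ and on the
coefficients of $X$ of degree less than $a+b$.
\item If every $X_{ab}$ has order at most $5(a+b)$, then every $M_{ab}$ has
order at most $5(a+b)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $G(s)=\sum_js^jG_j$. Equation~\eqref{eq:G} says that
$(\partial_s-\partial_t)G=-iGH$, and hence
\begin{equation}
(\partial_s-\partial_t)(GG^\dagger)=-iGHG^\dagger+iGHG^\dagger=0 .
\end{equation}
At $s=0$ we have $GG^\dagger=1$. Comparing powers of $s$ shows that
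$GG^\dagger=1$ identically, so also $G^\dagger G=1$. With
$G_\pm=G(\pm\tau/2)$ we have $2S=G_++G_-$ and $\tau D=i(G_+-G_-)$. It follows
that
\begin{equation}
\tau S^\dagger D=\tfrac i2\big(G_-^\dagger G_+-G_+^\dagger G_-\big).
\end{equation}
The right side is symmetric. Therefore $S^\dagger D=D^\dagger S$, which is
equivalent to $M=M^\dagger$.

(ii) Add to $X$ a term $\delta X$ of degree $k\ge1$, and discard everything of
degree greater than $k$. Then $\delta W=-i\,\delta X$. Only the terms with $l=0$
in Eq.~\eqref{eq:SD} contribute, and they give
\begin{equation}
\delta S=-i\,\delta X,\qquad \delta D=\partial_t\,\delta X-i\,\delta X\,H .
\end{equation}
In degree zero $S=1$ and $M=H$. Hence
$\delta M=\delta D-H\,\delta S=\cL\,\delta X$. In particular the coefficients of
$M$ of degree less than $k$ do not change.

(iii) Let $\cF_r$ be the set of series whose coefficients of degree $k$ have
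order at most $5k+r$, for every $k$. Then
$\cF_r\cF_{r'}\subset\cF_{r+r'}$ and $\tau^2\cF_r\subset\cF_{r-5}$. By
assumption $X\in\cF_0$, so $W\in\cF_0$ and $G_j\in\cF_{2j}$. Consequently
\begin{equation}
\tau^{2l}G_{2l}\in\cF_{-l},\qquad \tau^{2l}G_{2l+1}\in\cF_{2-l}.
\end{equation}
Thus $S$ and $S^{-1}$ lie in $\cF_0$, and the terms of $D-HS$ with $l\ge1$ lie
in $\cF_1$. The term with $l=0$ is $i\partial_tW+[W,H]$. It also lies in
$\cF_1$, because the leading terms of a commutator cancel. Hence
$M-H=(D-HS)S^{-1}\in\cF_1$.
\end{proof}

The three-point kinetic energy has the expansion
\begin{equation}\label{eq:T}
T_h=\frac{1-\cos hp}{h^2}=\tfrac12p^2+\sum_{a\ge1}h^{2a}T_{a0},\qquad
T_{a0}=\frac{(-1)^a\,p^{2a+2}}{(2a+2)!}.
\end{equation}
Set $T_{ab}=0$ for $b\ge1$. We now determine $X_{ab}$ and $V_{ab}$ by induction
on $k=a+b$.

Suppose that the coefficients of degree less than $k$ have been chosen and obey
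the order bound. Compute $M$ with all remaining coefficients of $X$ set to zero.
By Lemma~\ref{lem:M}, its coefficients of degree $k$ are the operators $N_{ab}$,
and they are symmetric and of order at most $5k+1$. The same is true of
$T_{ab}$. Lemma~\ref{lem:trade} therefore provides a symmetric $X_{ab}$ of order
at most $5k$ and a real $V_{ab}\in\cC$ with
\begin{equation}\label{eq:rec}
\cL X_{ab}=T_{ab}-N_{ab}+V_{ab}.
\end{equation}
This completes the induction. By Lemma~\ref{lem:M}(ii) we now have
$M_{ab}=T_{ab}+V_{ab}$ for all $a+b\ge1$, that is,
\begin{equation}\label{eq:formal}
D=\Big(T_h+V+\sum_{a+b\ge1}h^{2a}\tau^{2b}V_{ab}\Big)S .
\end{equation}

Any symmetric solution of Eq.~\eqref{eq:rec} that obeys the order bound will
serve. The construction uses only products, derivatives and antiderivatives, and
requires no eigenfunction or propagator. If $V$ is a polynomial in $x$, so are
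all the coefficients. If $V$ is a finite sum of terms $\alpha(t)v(x)$, so is each
$V_{ab}$, and the spatial factors can be tabulated in advance.

\subsection{Accumulation of errors}

We now prove Theorem~\ref{thm}. The norm is conserved because each map in
Eq.~\eqref{eq:scheme} is unitary. For the error bound, let $h,\tau\in(0,1]$ be
numbers again and put $\eps^2=h^2+\tau^2$. We write $g=O(\eps^{2q})$ if each
seminorm of $g$ is at most $C\eps^{2q}[\psi]_k$ for some $C$ and $k$, uniformly
in $t$. For vectors on the grid the same notation refers to $\|\cdot\|_h$.

Let $\widetilde W$ be the part of $W$ of degree less than $q$, and define the
comparison function
\begin{equation}
u(t)=\widetilde W(t)\,\psi(t).
\end{equation}
Since $\widetilde W$ is a differential operator with coefficients in $\cC$, each
$[u]_k$ is at most $C[\psi]_{k'}$ for some $k'$, uniformly in $h$ and $\tau$.

\paragraph{The residual on the line.}
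Write $u_\pm=u(t\pm\tau/2)$, and let $T_h$ act on functions as the three-point
difference. We claim that
\begin{equation}\label{eq:res}
i\,\frac{u_+-u_-}{\tau}-\big(T_h+\widetilde V(t)\big)\frac{u_++u_-}{2}
=O(\eps^{2q}).
\end{equation}
Expand the mean and the difference quotient in $\tau$, and $T_h$ in $h$, by
Taylor's theorem with integral remainder. Bounded shifts in $x$ change the
seminorms by bounded factors, so the remainders after degree $q-1$ are
$O(\eps^{2q})$. What is left is a polynomial in $h^2$ and $\tau^2$.

The recursion~\eqref{eq:G} is linear in $W$ and preserves degrees. Hence
$\partial_t^ju/j!$ agrees with $G_j\psi$ in all degrees below $q$. The terms of
the polynomial of degree below $q$ are therefore those of
$\big(D-(T_h+\widetilde V)S\big)\psi$, and they vanish by
Eq.~\eqref{eq:formal}. Its finitely many other terms are $O(\eps^{2q})$. This
proves Eq.~\eqref{eq:res}.

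Similarly, truncating the identity $(1+\frac i2X)W=1-\frac i2X$ gives
\begin{equation}\label{eq:res2}
\Big(1+\tfrac i2\widetilde X\Big)u-\Big(1-\tfrac i2\widetilde X\Big)\psi
=O(\eps^{2q}).
\end{equation}

\paragraph{Transfer to the grid.}
For some $C$ and $k$, every $f\in\cS$ satisfies
\begin{equation}\label{eq:transfer}
\|\sK\Pi f-\Pi(T_h+\widetilde V)f\|_h+\|\sX\Pi f-\Pi\widetilde Xf\|_h
\le Ch^{2q}|f|_k .
\end{equation}
To see this, consider first the infinite grid. There the first term is zero. The
formula on $8q+1$ points for $\partial_x^j$ is exact for polynomials of degree
$8q$, so its error on Schwartz functions is of order $h^{8q+1-j}$. This is at
most $h^{2q}$, because $j<5q$. Applying this to $f$ and to $F_jf$ bounds the
second term.

Passing to the finite grid omits the matrix entries that multiply values
$f(x_j)$ with $|x_j|>L$. Each row and column has at most $8q+1$ entries, and
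those in column $j$ are bounded by $Ch^{-5q}\langle x_j\rangle^\nu$ for some
integer $\nu$. For any integer $l\ge0$ and $|x_j|>L$,
\begin{equation}
|f(x_j)|\le L^{-l}\langle x_j\rangle^{-\nu-1}|f|_{l+\nu+1}.
\end{equation}
The omitted part thus has norm at most $Ch^{-5q}L^{-l}|f|_{l+\nu+1}$. Taking
$l\ge7q/\kappa$ and using $L\ge h^{-\kappa}$ proves Eq.~\eqref{eq:transfer}.

\paragraph{Stability.}
For a Hermitian matrix $A$, the norm of $(1+\frac i2A)^{-1}$ is at most one.
Equations~\eqref{eq:res2} and~\eqref{eq:transfer} therefore give
\begin{equation}\label{eq:proc}
\Pi u(t)-\Cay\big(\sX(t)\big)\Pi\psi(t)=O(\eps^{2q}).
\end{equation}
Next, multiply Eq.~\eqref{eq:res} at $t=t_n+\tau/2$ by $-i\tau$, sample it, and
use Eq.~\eqref{eq:transfer}. With $\sK=\sK(t_n+\tau/2)$ the result is
\begin{equation}
\Big(1+\tfrac{i\tau}2\sK\Big)\Pi u(t_{n+1})
-\Big(1-\tfrac{i\tau}2\sK\Big)\Pi u(t_n)=\tau\,O(\eps^{2q}).
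\end{equation}
The difference $e^n=u^n-\Pi u(t_n)$ consequently obeys
\begin{equation}
e^{n+1}=\Cay(\tau\sK)\,e^n+\tau\,O(\eps^{2q}).
\end{equation}
The first term has the same norm as $e^n$, and $e^0=O(\eps^{2q})$ by
Eq.~\eqref{eq:proc}. Summing over the steps gives
$\|e^n\|_h\le C(1+t_n)\eps^{2q}[\psi]_k$. Finally, by unitarity and
Eq.~\eqref{eq:proc},
\begin{equation}
\|\psi^n-\Pi\psi(t_n)\|_h
=\big\|u^n-\Cay\big(\sX(t_n)\big)\Pi\psi(t_n)\big\|_h
\le\|e^n\|_h+C\eps^{2q}[\psi]_k .
\end{equation}
This is Eq.~\eqref{eq:bound}, and the theorem is proved. \qed

\subsection{The fourth-order scheme and a comparison of errors}

For static $V$ the first corrections have a closed form. With $X=0$ we have
$G_j=(-iH)^j/j!$ and $M=(2/\tau)\tan(\tau H/2)$. Hence $N_{10}=0$ and
$N_{01}=H^3/12$, and Eq.~\eqref{eq:rec} becomes
\begin{equation}\label{eq:first}
i[H,X_{10}]=-\frac{p^4}{24}+V_{10},\qquad
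i[H,X_{01}]=-\frac{H^3}{12}+V_{01}.
\end{equation}
For a function $f$ with $F=\int_0^xf$, and for an operator $Y$, define
\begin{equation}
\Gamma f=\tfrac14\{F,p\},\qquad
\Lambda f=Vf+\tfrac12V'F-\tfrac18f'',\qquad
\cA Y=\tfrac12\{H,Y\}.
\end{equation}
Using $pfp=\frac12\{f,p^2\}+\frac12f''$, we find
\begin{equation}\label{eq:lenard}
i[H,\Gamma f]=\tfrac14\{f,p^2\}+\tfrac18f''-\tfrac12V'F=\cA f-\Lambda f .
\end{equation}
This is the classical hypervirial identity~\cite{Hirschfelder}, and $\Lambda$ is
a form of Lenard's recursion operator~\cite{GGKM}. The map $\cA$ commutes with
$i[H,\cdot\,]$. Also $H^k=\cA^k1$ and $p^4=4(H^2-2\cA V+V^2)$. Repeated use of
Eq.~\eqref{eq:lenard} then solves Eq.~\eqref{eq:first}:
\begin{subequations}\label{eq:fourth}
\begin{align}
V_{10}&=\tfrac16\big(\Lambda^21-2\Lambda V+V^2\big),&
X_{10}&=-\tfrac16\big(\cA\Gamma1+\Gamma\Lambda1-2\Gamma V\big),\\
V_{01}&=\tfrac1{12}\Lambda^31,&
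X_{01}&=-\tfrac1{12}\big(\cA^2\Gamma1+\cA\Gamma\Lambda1+\Gamma\Lambda^21\big).
\end{align}
\end{subequations}
These formulas specify the scheme with $q=2$. We apply them to the two test
problems of Ref.~\cite{Kumar}.

\begin{enumerate}[label=\alph*)]
\item In free space, Eq.~\eqref{eq:fourth} gives
\begin{equation}
\widetilde V=0,\qquad
\widetilde X=-\frac{h^2}{48}\{x,p^3\}-\frac{\tau^2}{192}\{x,p^5\}.
\end{equation}
In fact $\widetilde V=0$ for every $q$. Assign the weights $1,-1,1,2$ to
$x,p,h,\tau$. The construction preserves homogeneity, so $V_{ab}$ is a
polynomial in $x$ of weight $-2-2a-4b$, and must vanish. The output of the
unmodified CN step can thus be brought to any order by processing alone.

\item For the harmonic oscillator, $V=\frac12\omega^2x^2$, we obtain
\begin{equation}
\Lambda1=\omega^2x^2,\qquad
\Lambda^21=\tfrac23\omega^4x^4-\tfrac14\omega^2,\qquad
\Lambda^31=\tfrac25\omega^6x^6-\tfrac54\omega^4x^2,
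\end{equation}
and therefore
\begin{equation}
\widetilde V=\frac{\omega^2x^2}{2}+\frac{h^2\omega^4x^4}{24}
+\tau^2\Big(\frac{\omega^6x^6}{30}-\frac{5\omega^4x^2}{48}\Big).
\end{equation}
First-order perturbation theory gives an independent check. In an eigenstate of
energy $E$,
\begin{equation}
\langle p^4\rangle=\omega^4\langle x^4\rangle,\qquad
\langle x^2\rangle=\frac{E}{\omega^2},\qquad
\langle x^6\rangle=\frac{5E^3}{2\omega^6}+\frac{25E}{8\omega^4}.
\end{equation}
The $h^2$ term of $\widetilde V$ cancels the shift $-h^2\langle p^4\rangle/24$
caused by the stencil. The $\tau^2$ term has the mean $\tau^2E^3/12$. This
cancels the shift in the CN frequency,
$(2/\tau)\arctan(\tau E/2)=E-\tau^2E^3/12+\dots$, for every level.
\end{enumerate}

The factor $x$ in the free-space processor is essential. A translation-invariant
processor would commute with the step, and the following form of the classical
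Pad\'e barrier~\cite{Baker} would then apply. It also shows why the earlier
schemes must widen their matrices or add stages.

\begin{proposition}\label{prop:barrier}
Let $V=0$ and $\tau=h$. Suppose that a step on the infinite grid multiplies
$e^{ikx}$ by $R_h=P_h/Q_h$, where $P_h$ and $Q_h$ are polynomials of degree at
most $r$ in $\cos hk$, with $Q_h\neq0$ for real $k$. Their coefficients may
depend on $h$ in any way. Then
\begin{equation}
\liminf_{h\to0}\ h^{-2r-1}\max_{|k|\le2}\big|R_h-e^{-i\tau k^2/2}\big|>0 .
\end{equation}
\end{proposition}

\begin{proof}
Use the variable $y=(1-\cos hk)/h$, whose range for $|k|\le2$ and $h\le1$
contains $[0,h]$. The exact multiplier is
$f_h(y)=\exp\big(-i\arccos^2(1-hy)/2h\big)$. It is analytic in $y$ and tends to
$e^{-iy}$ uniformly on the complex unit disc.

Choose $2r+2$ equally spaced nodes $y_0,\dots,y_r,z_0,\dots,z_r$ spanning
$[0,h]$. For a function $g$, form the matrix of divided differences
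\begin{equation}
\big(g[y_0,\dots,y_a,z_0,\dots,z_b]\big)_{a,b=0}^r .
\end{equation}
It arises from Loewner's matrix $(g[y_a,z_b])$ by row and column operations. For
$g=R_h$ it is singular, because $Q_h(y)Q_h(z)R_h[y,z]$ is a polynomial of degree
less than $r$ in each variable. For $g=f_h$ it tends to
$\big((-i)^{a+b+1}/(a+b+1)!\big)$. This limit is nonsingular: after removing the
phases and multiplying row $a$ by $(a+r+1)!$, column $b$ is a polynomial in $a$
of degree exactly $r-b$.

If $R_h-f_h$ were $o(h^{2r+1})$ on $[0,h]$ along some sequence $h\to0$, the two
matrices would have the same limit. This is a contradiction.
\end{proof}

The proposition covers every product of solves with constant symmetric stencils
whose half-widths add up to $r$ on each side of the equation. With $\tau=h$,
such a step has order at most two if it is tridiagonal, and at most four if it
is pentadiagonal. Theorem~\ref{thm} is subject to no such limit.

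\subsection{Long times inside a trap}\label{sec:trap}

When a packet escapes to infinity, $[\psi]_k$ grows with the length of $I$. A
trap prevents this.

\begin{proposition}\label{prop:trap}
Let $V\in\cC$ be static, with $V(x)\ge c|x|^\gamma-c'$ for some $c,\gamma>0$.
Then $V$ is admissible on $[0,\infty)$. Consequently, for some $C$ and $k$,
every $\psi(0)\in\cS$ satisfies
\begin{equation}\label{eq:trap}
\|\psi^n-\Pi\psi(t_n)\|_h\le C(1+t_n)(h^2+\tau^2)^q\,|\psi(0)|_k
\qquad\text{for all }n\ge0 ,
\end{equation}
under the conditions of Theorem~\ref{thm} on $h$, $\tau$ and $L$.
\end{proposition}

\begin{proof}
Adding a constant to $V$ only multiplies $\psi$ by a phase, so we may assume
$V\ge c\jx^\gamma$, with a new $c>0$. A nonnegative, locally square-integrable
potential makes $H$ essentially self-adjoint on
$C_c^\infty$~\cite[Theorem~X.28]{RS}. The $L^2$ norms $\|H^j\psi(t)\|$ are
conserved, and initially they are bounded by seminorms of $\psi(0)$. Moreover
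$\partial_t^l\psi=(-iH)^l\psi$. It therefore suffices to bound each $|f|_k$ by
finitely many of the norms $\|H^jf\|$, for $f$ in the domain of all powers of
$H$.

Such an $f$ is smooth. For a real $w\in C_c^\infty$, integration by parts gives
\begin{equation}
\tfrac12\|(wf)'\|^2+\int V|wf|^2\,dx
=\operatorname{Re}\langle wf,wHf\rangle+\tfrac12\|w'f\|^2 .
\end{equation}
Take $w=\jx^s\chi(x/\rho)$, where $\chi$ is a cutoff equal to one near the
origin, and let $\rho\to\infty$. Since $|w|+|w'|\le C\jx^s$, Fatou's lemma
yields
\begin{equation}
\|\jx^sf'\|+\|\jx^{s+\gamma/2}f\|\le C\big(\|\jx^sf\|+\|\jx^sHf\|\big).
\end{equation}
Start from $s=0$ and apply this repeatedly to $f,Hf,H^2f,\dots$. It bounds all
weighted norms of each $H^jf$ and of its first derivative. Differentiating the
relation $(H^jf)''=2(VH^jf-H^{j+1}f)$ bounds the higher derivatives. Sobolev's
inequality then gives $|f|_k$.
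\end{proof}

Thus an accuracy $\delta$ can be maintained up to a time of order
$\delta\,(h^2+\tau^2)^{-q}$, for any $q$, on a grid that does not grow with
time. This applies in particular to anharmonic oscillators and polynomial double
wells.

\section{Bipartite wave packet dynamics}\label{sec:two}

Consider two particles on a line with a central interaction, either untrapped or
held in harmonic traps of equal frequency. In the centre-of-mass and relative
coordinates $R$ and $r$, the Hamiltonian is a sum $H_R+H_r$~\cite{Kumar}. We
rescale each coordinate so that its mass is one, and assume that both potentials
are admissible on $I$.

Let $U_R$ and $U_r$ be the exact propagators from $0$ to $t_n$, and let
$\mathsf U_R$ and $\mathsf U_r$ be the unitary matrices defined by the
scheme~\eqref{eq:scheme}. For a product state in $R$ and $r$, the case studied
in Ref.~\cite{Kumar}, two one-dimensional runs suffice. For a general state we
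apply $\mathsf U_R\otimes\mathsf U_r$ on the product grid. A step then consists
of one tridiagonal solve along each grid line.

The order is unchanged. For every $\Psi_0\in\cS(\mathbb R^2)$, in the discrete
$L^2$ norm of the product grid,
\begin{equation}\label{eq:two}
\big\|(\mathsf U_R\Pi\otimes\mathsf U_r\Pi)\Psi_0
-(\Pi U_R\otimes\Pi U_r)\Psi_0\big\|
\le C_{\Psi_0}(1+t_n)(h^2+\tau^2)^q .
\end{equation}
To prove this, put $\Delta_R=\mathsf U_R\Pi-\Pi U_R$, and define $\Delta_r$ in
the same way. The difference in Eq.~\eqref{eq:two} equals
\begin{equation}
(1\otimes\mathsf U_r)(\Delta_R\otimes\Pi)\Psi_0
+(\Pi\otimes\Delta_r)(U_R\otimes1)\Psi_0 .
\end{equation}
By Theorem~\ref{thm} and admissibility, both $\Delta_R$ and $\Delta_r$ satisfy
\begin{equation}\label{eq:delta}
\|\Delta f\|_h\le C(1+t_n)(h^2+\tau^2)^q|f|_k .
\end{equation}
In the first term $\mathsf U_r$ is unitary and can be dropped. We apply
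Eq.~\eqref{eq:delta} to each slice $\Psi_0(\cdot,r_j)$ and add the squares. The
sum $h\sum_j|\Psi_0(\cdot,r_j)|_k^2$ is bounded uniformly in $h$, because
$\Psi_0$ is a Schwartz function.

For the second term, apply admissibility to the functions
$\langle r\rangle^a\partial_r^b\Psi_0(\cdot,r)$. This shows that
$(U_R\otimes1)\Psi_0$ is bounded in $\cS(\mathbb R^2)$, uniformly on $I$. The
same argument, now with slices at fixed $R_j$, completes the proof of
Eq.~\eqref{eq:two}.

\section{Summary}

We proved that the three-point Crank--Nicolson step solves the one-dimensional
TDSE to any prescribed order in both space and time, once the potential is
modified and the input and output are transformed by a banded Cayley form. This
improves the error $O(\Delta x^4+\Delta t^2)$ of the pentadiagonal scheme to
$O(\Delta x^{2q}+\Delta t^{2q})$. It also reduces the $q$ solves per step of the
Pad\'e schemes to a single tridiagonal one. Unitarity and unconditional
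stability are retained, and time-dependent potentials are included. In a static
trap the error grows at most linearly for all times. The same order holds for
two particles whose Hamiltonian separates, whether or not their state does.

The result has limits. It needs a smooth potential and a localised packet, so
hard walls, rings and singular potentials are not covered. Neither are
nonseparable problems in higher dimensions. For an escaping packet the error
constant grows with the distance travelled, and the saving in cost is largest
when output is needed only occasionally. We have not tracked the dependence of
the constants on $q$, analysed rounding errors in the processor, or carried out
numerical tests. These will decide which order is best in practice.

\end{document}
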